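\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ve}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{On the exact extreme values of Sudler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_N(\alpha)=\prod_{r=1}^N2|\sin\pi r\alpha|$. Hauke determined the extreme values of $P_N(\beta)$ for the five numbers $\beta=[0;b,b,\ldots]$ with $b\ls5$. We locate the minimum and the maximum between consecutive convergent denominators for every $b\gs6$, and obtain the exact growth exponents and limiting constants. We also extend Hauke's formula for $\liminf P_N$ to a class containing every irrational whose partial quotients are eventually at most $3$, and show that it does not extend to all quadratic irrationals with positive $\liminf$. For an arbitrary irrational, we confine each digit of a minimizing $N$ to at most two values.
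\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Sudler product of an irrational $\alpha=[a_0;a_1,a_2,\ldots]$ is
\[P_N(\alpha)=\prod_{r=1}^N2|\sin\pi r\alpha|,\qquad P_0(\alpha)=1.\]
Erd\H{o}s and Szekeres asked whether $\liminf P_N(\alpha)$ always vanishes. Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN} showed that it is positive for the Golden Ratio. For $\beta(b)=[0;b,b,\ldots]$, Aistleitner, Technau and Zafeiropoulos \cite{ATZ} showed that it is positive exactly when $b\ls5$. In these five cases the extreme values are known. We write $q_n$ for the convergent denominators.\medskip

\noindent{\bf Theorem A} (Hauke \cite{H}). Let $\beta=\beta(b)$ with $b\ls5$, and let $C_b=\lim P_{q_n}(\beta)$. Then
\[\liminf_{N\to\infty}P_N(\beta)=C_b,\qquad\limsup_{N\to\infty}\frac{P_N(\beta)}N=\frac{\sqrt{b^2+4}}{2\pi}C_b,\]
and $P_{q_n}(\beta)\ls P_N(\beta)\ls P_{q_{n+1}-1}(\beta)$ whenever $n\gs1$ and $q_n\ls N<q_{n+1}$.\medskip

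Gayfulin and Hauke \cite{GH} later proved, with computer assistance, that $\liminf P_N(\alpha)>0$ whenever $\limsup a_k\ls3$. They asked for a description of a subsequence along which the $\liminf$ is attained. Our first theorem provides one, for a larger class. It is stated in terms of the nearest integer continued fraction
\[\alpha_0=\|\alpha\|,\qquad w_k=1/\alpha_k,\qquad\alpha_{k+1}=\|w_k\|,\qquad w_k=c_k+\ve_k\alpha_{k+1},\]
where $c_k\gs2$ is an integer and $\ve_k=\pm1$. Its denominators are $Q_0=1$, $Q_1=c_0$ and $Q_{k+1}=c_kQ_k+\ve_{k-1}Q_{k-1}$.

\begin{thm}\label{small}
Suppose that $w_k\ls5.2$ for all large $k$, and let $\mu(\alpha)=\inf_{M\gs0}P_M(\alpha)$. Then
\begin{equation}\label{liminf}
\liminf_{N\to\infty}P_N(\alpha)=\mu(\alpha)\liminf_{n\to\infty}P_{q_n}(\alpha)>0.
\end{equation}
If $w_k\ls5.2$ for all $k$, then $\mu(\alpha)=1$.
\end{thm}

We have $w_k\ls5.2$ for all $k$ in each of the following cases: all $a_k\ls3$; all $a_k\in\{2,3,4\}$; $\alpha=\beta(b)$ with $b\ls5$. Changing finitely many partial quotients preserves the first hypothesis of the theorem. For quadratic $\alpha$ the sequence $P_{q_n}(\alpha)$ has finitely many limit points \cite{GN}, and \eqref{decomp} below expresses them as geometrically convergent products.

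One might hope that \eqref{liminf} holds whenever its left-hand side is positive. This is false, and $5.2$ cannot be increased by much.

\begin{proposition}\label{counter}
There is a quadratic irrational $\alpha$ with $w_k<5.7$ for all $k$, $\mu(\alpha)=1$ and
\[1\ls\liminf_{N\to\infty}P_N(\alpha)<\liminf_{n\to\infty}P_{q_n}(\alpha).\]
\end{proposition}

\subsection{Extreme values in a finite range}
For badly approximable $\alpha$, Lubinsky \cite{L} asked for the infimum $\kappa(\alpha)$ of all $\kappa$ such that $P_N(\alpha)\gg N^{-\kappa}$. Aistleitner and Borda \cite{AB1} showed that the best exponent in the upper bound is $1+\kappa(\alpha)$. In \cite{AB2} they found $\kappa(\beta(b))$ up to an error $O(1/b)$. They also showed, under a regularity condition on the $a_k$, that the Ostrowski digits $\lfloor a_{k+1}/6\rfloor$ and $\lfloor5a_{k+1}/6\rfloor$ give nearly extreme values. The exact exponents and extremal indices for $b\gs6$ were left open.

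For $0<\alpha<1/2$ and $w=1/\alpha$, define
\begin{equation}\label{Phi}
\Phi_\alpha(t)=(2\pi\alpha)^t\,\Gamma(1+t)\prod_{m=1}^\infty\frac{\Gamma(mw+1+t)}{\Gamma(mw-t)\,(mw)^{2t+1}}.
\end{equation}
This is a normalized double sine function.

\begin{thm}\label{allb}
Let $b\gs6$, $\beta=\beta(b)$, $d=\lfloor b/6\rfloor$ and $x=d/(1+\beta)$.
\begin{enumerate}
\item[(i)] For $n\gs1$, the minimum and the maximum of $P_N(\beta)$ over $0\ls N<q_{n+1}$ are attained only at
\[N_n^-=d(q_0+\cdots+q_n)\quad\text{and}\quad N_n^+=q_{n+1}-1-N_n^-+\mathbf 1_{6\mid b}\,q_n,\]
respectively. Both indices lie in $[q_n,q_{n+1})$.
\item[(ii)] We have $\kappa=\kappa(\beta)=\log\Phi_\beta(x)/\log\beta$, and
\[\lim_{n\to\infty}q_n^{\kappa}P_{N_n^-}(\beta)=\frac{\Pi(\beta x)}{(b^2+4)^{\kappa/2}},\qquad
\lim_{n\to\infty}\frac{P_{N_n^+}(\beta)}{q_n^{1+\kappa}}=\frac{(b^2+4)^{(1+\kappa)/2}}{\Pi(\beta x+\beta-\mathbf 1_{6\mid b})},\]
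where $\Pi(\sigma)=\prod_{i\gs0}\Phi_\beta(x+(-\beta)^i\sigma)/\Phi_\beta(x)$.
\end{enumerate}
\end{thm}

For example, $\kappa(\beta(6))\approx0.037$. Theorems A and \ref{allb} together cover every $b$. The next result needs no hypothesis on $\alpha$.

\begin{thm}\label{general}
Let $\alpha$ be irrational and $n\gs0$. Every $N$ minimizing $P_N(\alpha)$ over $0\ls N<Q_{n+1}$ has the form $\sum_{k=0}^nm_kQ_k$ with integers $m_k$ satisfying
\[\lfloor w_k\rfloor-7\ls6m_k\ls\lfloor w_k\rfloor+2.\]
If $\lfloor w_k\rfloor\not\equiv0,5\pmod6$ for $K\ls k\ls n$, then $m_k=\lfloor w_k/6\rfloor$ for these $k$.
\end{thm}

Neither excluded residue can be admitted. Take $n=1$ and $w_1$ close to $6$, and use $P_2(6/13)<1$ for the residue $5$ and $P_4(6/25)>1$ for the residue $0$.

\begin{corollary}\label{exponent}
Let $\alpha$ be a quadratic irrational with $\lfloor w_k\rfloor\not\equiv0,5\pmod6$ along the period of $(\alpha_k)$. Let $(x_k)$ be the periodic solution of $x_k=\lfloor w_k/6\rfloor-\ve_k\alpha_{k+1}x_{k+1}$. Then
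\[\kappa(\alpha)=\sum\log\Phi_{\alpha_k}(x_k)\Big/\sum\log\alpha_k,\]
where both sums run over one period.
\end{corollary}

The earlier papers split $P_N$ into shifted products of length $q_k$. We use the functional equations of $\Phi_\alpha$ instead. These are classical, as is their connection with $q$-Pochhammer symbols and continued fractions; see Shintani \cite{S} and Kopp \cite{K}. Bettin and Drappeau \cite{BD} used a related reciprocity formula at roots of unity. The auxiliary functions $v$ and $W_k$ below are modelled on the sub-actions of ergodic optimization \cite{J}.

\subsection{Directions for further research}
For the general $\alpha$ of Theorem \ref{small}, $\limsup P_N(\alpha)/N$ is finite by \cite{AB1}, but we do not determine it. Nor do we determine $\kappa(\alpha)$ for all quadratic irrationals: at the residues $0$ and $5$ the best digit depends on its neighbours, and we resolve this only for period one.

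\subsection{Notation}
We write $\|x\|$ for the distance to the nearest integer, $\gamma$ for Euler's constant, and
\[\psi=\Gamma'/\Gamma,\qquad\Lambda(t)=\log\Gamma(1+t),\qquad L(x)=\log|2\sin\pi x|,\qquad\ell(y)=L\big(\tfrac{1+y}6\big).\]
The function $L$ is concave on $(0,1)$, and $\ell$ increases on $(-1,2]$. Taylor's formula gives
\begin{equation}\label{ell}
\ell(y)>0.9y-0.55y^2,\qquad-\ell(-y)>0.9y\qquad(0<y<1).
\end{equation}
We use $\psi'(1+t)\ls1/(t+\frac12)$ for $t>-\frac12$, and $\psi'(t)=t^{-2}+\psi'(1+t)$. A second divided difference $g[a,b,c]$ is the mean of $g''/2$ over convex combinations of the nodes, with barycentre $(a+b+c)/3$. In particular, $\Lambda[a,b,c]$ decreases in each node.

\section{Preliminaries}

\subsection{Continued fractions}
The nearest integer expansion arises from the regular one by removing certain partial quotients equal to $1$; see \cite{Kr}. We need two standard consequences.
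\begin{itemize}
\item The regular convergent denominators are exactly the numbers $Q_k$, together with the numbers $Q_{k+1}-Q_k$ for which $\ve_k=-1$.
\item The $\alpha_k$ form a subsequence of the numbers $\|[0;a_{i+1},a_{i+2},\ldots]\|$.
\end{itemize}
Since $1-[0;1,a,\ldots]=[0;a+1,\ldots]$, the second fact gives the examples after Theorem \ref{small}. It also shows that $(\alpha_k)$ is eventually periodic for quadratic $\alpha$.

\subsection{Interpolated Sudler products}
Let $f=f_\alpha=\log\Phi_\alpha$ on $T=T_\alpha=[-\frac12,w-\frac12]$. For $t\in T$ we put $u=\alpha(t+\frac12)\in[0,1]$.

\begin{lem}\label{basic}
Let $0<\alpha<1/2$ and $\Phi=\Phi_\alpha$.
\begin{enumerate}
\item[(i)] We have $\Phi(0)=1$ and
\[\Phi(t)=2\sin(\pi\alpha t)\Phi(t-1),\quad\Phi(t+w)=-2\sin(\pi t)\Phi(t),\quad\Phi(t)\Phi(w-1-t)=w.\]
\item[(ii)] The derivative $f'$ is concave. The function $f$ is convex for $u\ls\frac12$ and concave for $u\gs\frac12$. Its values at $u=0,\frac12,1$ are $\frac12\log\frac w2$, $\frac12\log w$, $\frac12\log2w$.
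\item[(iii)] For $0<u<1$ we have $0\ls f'(t)-L(u)\ls\pi^2\alpha^2/(24\sin^2\pi u)$.
\item[(iv)] We have $f''=\Lambda''-\rho$, where $\rho\gs0$ is convex, $\rho(-\frac12)=0$ and $\rho(0)=\zeta(2)\alpha^2$.
\item[(v)] We have $f'(t)\ls f'(0)+\zeta(2)(1-\alpha^2)t$ and $f'(0)\ls\log(2\pi\alpha)-\gamma-0.26\alpha^2$.
\end{enumerate}
\end{lem}

Write $f_k,T_k$ for $f_{\alpha_k},T_{\alpha_k}$. Given $N=N_0\gs0$, put
\[N_{k+1}=\lfloor(N_k+\tfrac12)\alpha_k\rfloor,\qquad t_k=N_k-w_kN_{k+1}\in T_k.\]
Eventually $N_k=0$. Lemma \ref{basic}(i) gives
\[P_{N_k}(\alpha_k)=|\Phi_{\alpha_k}(N_k)|=\Phi_{\alpha_k}(t_k)\,P_{N_{k+1}}(\alpha_{k+1}),\]
and hence
\begin{equation}\label{decomp}
\log P_N(\alpha)=\sum_{k\gs0}f_k(t_k).
\end{equation}

\subsection{Minimal chains}\label{chains}
A \emph{chain with end point $z$} is a tuple $(t_0,\ldots,t_n)$ with $t_k\in T_k$ whose \emph{digits}
\[m_k=t_k+\ve_k\alpha_{k+1}t_{k+1}\quad(k<n),\qquad m_n=t_n+\ve_nz\]
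are integers. Its \emph{energy} is $\sum f_k(t_k)$. It is \emph{minimal} if it has least energy for the given $n$ and $z$.

An integer $N$ with $N_{n+1}=0$ gives a chain with end point $0$ and digits $m_k=N_k-c_kN_{k+1}-\ve_kN_{k+2}$. Thus $N=\sum m_kQ_k$. Every chain with end point $0$ arises in this way, since the recursion $N_k=t_k+w_kN_{k+1}$ produces integers $\gs-\frac12$.

The substitution $\tilde t_k=w_k-1-t_k$ maps these chains bijectively onto the chains with end point $-\alpha_{n+1}$. Let $\tilde m_k$ be the new digits. From $\tilde t_k=w_k(N_{k+1}+1)-(N_k+1)$ and Lemma \ref{basic}(i) we get
\begin{equation}\label{reflect}
N=Q_{n+1}-1-\sum_{k=0}^n\tilde m_kQ_k,\qquad\log P_N(\alpha)=\sum_{k=0}^n\big(\log w_k-f_k(\tilde t_k)\big).
\end{equation}
This is an exact form of the reflection principle of \cite{AB1,ATZ}. The choice $\tilde m_k=0$ shows that $N=Q_{n+1}-1$ has $N_{n+1}=0$ and $N_n=c_n-1$. Since $N_k$ is non-decreasing in $N$, every $N<Q_{n+1}$ has $N_{n+1}=0$.

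The main tool for Theorems \ref{allb} and \ref{general} is the following lemma. Put
\[Z=0.212,\qquad J_\alpha=\{t\in T_\alpha:w-7<6t<w+1\}.\]
Note that $f_\alpha$ is convex on $J_\alpha$.

\begin{lem}\label{window}
For any irrational $\alpha$, every minimal chain with end point in $[-Z,Z]$ satisfies $t_k\in J_{\alpha_k}$, $\|t_k\|\ls Z$ and $|\alpha_kt_k|<Z$ for all $k$.
\end{lem}

Lemmas \ref{basic} and \ref{window} are proved in Section \ref{technical}.

\section{Proofs for the case of small partial quotients}

In the next two lemmas we assume $w_k\ls5.2$ for all $k$. Then $\|w_k\|\gs5/26$, so
\[5/26\ls\alpha_k\ls26/57,\qquad w_k\notin[2.81,3.19].\]
Let $v(x)=0.8\|x\|(1-\|x\|)$. We call the level $k$ of a chain \emph{active} if $t_k\gs\frac12$.

\begin{lem}\label{sub}
For $\alpha=\alpha_k$ and $t\in T_k$ we have $f(t)+v(t)-v(\alpha t)\gs0.001\cdot\mathbf 1_{t\gs1/2}$.
\end{lem}

\begin{proof}
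Lemma \ref{basic}(v) gives $f'(0)<0.43<0.8(1-\alpha)$. So for $t=-s\ls0$,
\[f(-s)\gs-0.8(1-\alpha)s+0.8(1-\alpha^2)s^2=v(\alpha s)-v(s).\]

For $0\ls t\ls1$, the concavity of $f-\Lambda$ and $\Lambda[0,t,1]\ls\Lambda[0,0,1]=\gamma$ give $f(t)\gs tL(\alpha)-\gamma t(1-t)$. Also $v(\alpha t)=tv(\alpha)+0.8\alpha^2t(1-t)$ and $0.8(1-\alpha^2)>\gamma$. Hence the left-hand side is at least $t(L(\alpha)-v(\alpha))$. The function $L-v$ increases on $(0,\frac12)$ and exceeds $0.003$ at $5/26$.

For $t\gs1$ we have $u>\frac14$. While $u\ls\frac34$, the function $f(t)-v(\alpha t)$ increases, because $f'\gs L(\frac14)>0.34$ and $\frac{d}{dt}v(\alpha t)\ls0.1$. For $u\gs\frac34$ we have $f\gs\frac12\log w>0.34$ and $v\ls0.2$.
\end{proof}

Since $v(t_i)=v(\alpha_{i+1}t_{i+1})$, summation yields
\begin{equation}\label{coercive}
\log P_M(\alpha_k)\gs v(M\alpha_k)+0.001\cdot\#\{\text{active levels of }M\}.
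\end{equation}
In particular $P_M(\alpha_k)\gs1$ for all $M$. Applying this to $M-1$ gives
\begin{equation}\label{last}
\log P_M(\alpha_k)\gs L(M\alpha_k)\qquad(M\gs1).
\end{equation}

\begin{lem}\label{reduce}
Let $N\gs1$ have lowest active level $j$. Then $P_N(\alpha)\gs P_q(\alpha)$, where for some $i\gs j$ either $q=Q_i$, or $\ve_i=-1$ and $q=Q_{i+1}-Q_i$.
\end{lem}

\begin{proof}
For $y\notin\frac12+\mathbb Z$, let $V(y)$ be the energy of the chain $(t_0,\ldots,t_{j-1})$ with end point $y$ and no active level. We have
\begin{equation}\label{V}
-v(y)\ls V(y)\ls1.2\|y\|,\qquad V''(y)\ls\psi'(1-\|y\|)/0.79.
\end{equation}
The first bound follows from Lemma \ref{sub}. The third follows from Lemma \ref{basic}(iv) and $\alpha_i^2<0.21$. The second follows by summing
\begin{equation}\label{chord}
f_i(t)\ls1.2(1-\alpha_i)|t|\qquad(|t|\ls\tfrac12).
\end{equation}
By convexity it suffices to check \eqref{chord} at $t=\mp\frac12$, where $2f_i$ equals $\log(w_i/2)$ and $\log(2w_i\sin^2(\pi\alpha_i/2))$. By monotonicity the worst cases are $\alpha_i=5/26$ and $\alpha_i=26/57$. They follow from $0.956<0.969$ and $0.638<0.652$.

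From now on write $\alpha,w,f,t$ for $\alpha_j,w_j,f_j,t_j$, and put $h(s)=f(s)+V(\alpha s)$. Then $\log P_N=U+h(t)$, where $U=\log P_{N_{j+1}}(\alpha_{j+1})$. The number $t$ is an integer if $N_{j+1}=0$, and irrational otherwise. Let $t^\circ\in(-\frac12,\frac12)$ be its residue modulo $1$, and let $z=\|t\|$. By \eqref{coercive}, \eqref{last} and the concavity of $L$,
\begin{equation}\label{U}
U\gs0.64z\quad(z\ls\tfrac15),\qquad U\gs0.8z\quad(z\gs\tfrac15),\qquad U\gs1.38z\quad(z\gs\tfrac14).
\end{equation}
We show that one of the following holds:
\begin{enumerate}
\item[(a)] $U+h(t)\gs h(1)$, that is, $P_N\gs P_{Q_j}$;
\item[(b)] $t\notin\mathbb Z$ and $h(t)\gs h(t^\circ)$;
\item[(c)] $t=\lfloor w\rfloor$.
\end{enumerate}
In case (c), $t\in T$ forces $\ve_j=-1$, and $N=(c_j-1)Q_j+\ve_{j-1}Q_{j-1}=Q_{j+1}-Q_j$, with $Q_{-1}=0$. In case (b), we replace $t$ by $t^\circ$ and continue downwards with inactive levels. This gives a positive integer with fewer active levels, all above $j$, and no larger product. So the lemma follows by induction.

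The function $L-v$ is concave on $(0,1)$, so a check at the two end points gives
\begin{equation}\label{star}
L(y)>v(y)+0.4y\qquad(0.225\ls y\ls0.7).
\end{equation}

$\bullet$ Case 1: $\frac12<t<1$, so $t=1-z$. With $\delta=h[-z,1-z,1]$ we have
\[h(1)-h(t)=z\big(h(t)-h(t^\circ)\big)+z(1+z)\delta.\]
Thus (a) or (b) holds if $U\gs z(1+z)\delta$. Lemma \ref{basic}(iv) gives $\rho(s)\gs\zeta(2)\alpha^2(1+2s)$ for $s\gs0$. By Jensen's inequality for $\rho$ and \eqref{V},
\[\delta\ls\Lambda[-z,1-z,1]+\frac{\alpha^2}2\Big(\frac{\psi'(1-\alpha)}{0.79}-\zeta(2)\frac{7-4z}3\Big).\]
The first term increases with $z$. It is below $0.501$ at $z=\frac14$ and below $0.624$ at $z=\frac12$.

If $z\gs\frac14$, then $\delta<0.624+0.287<0.92$. If $z\ls\frac14$ and $\alpha\ls0.3$, then $\delta<0.501+0.016<0.52$. In both situations \eqref{U} gives $U\gs z(1+z)\delta$. If $z\ls\frac14$ and $\alpha\gs0.3$, then $y=\alpha t\gs0.225$ and $\alpha z\ls y/3$. Hence $h(t)-h(t^\circ)\gs L(y)-v(y)-0.4y>0$, which is (b).

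$\bullet$ Case 2: $1\ls t<\frac32$. For $t=1$ we have (a). Otherwise, with $y=\alpha t$,
\[h(t)-h(t^\circ)\gs L(y)-v(y)-1.2(y-\alpha).\]
The right-hand side is concave in $y$. It is positive at $y=\alpha$, and at $y=3\alpha/2$ by \eqref{star}. This gives (b).

$\bullet$ Case 3: $t>\frac32$ and $w<2.81$. For $t=2$ we have (c). Otherwise $t^\circ=t-2$. By concavity on $[\frac32,w-\frac12]$,
\[f(t)-f(t^\circ)=L(\alpha t)+L(\alpha t-\alpha)\gs L(3\alpha/2)+L(\alpha/2)>0.51>0.2+0.6\alpha.\]
With \eqref{V} this gives (b).

$\bullet$ Case 4: $t>\frac32$ and $w>3.19$. Here $f(2)-f(1)=L(2\alpha)>0.61$, while $V(\alpha)-V(\alpha t)<0.58$. So (a) holds if $U+f(t)\gs f(2)-0.03$. For $t\ls2$ this follows from \eqref{U} and $\max f'\ls\log2+\pi^2\alpha^2/24<0.74$.

It remains to consider $t>2$ with $f(t)<f(2)$. As $f$ increases for $\frac14\ls u\ls\frac12$ and is concave afterwards, we get $f(t)\gs\frac12\log2w>0.9$. Thus $h(t)>0.7>h(t^\circ)$ by \eqref{V} and \eqref{chord}. This is (b) unless $t\in\mathbb Z$. If $t\in\mathbb Z$, then $L(i\alpha)<0$ for some $3\ls i\ls t$. Hence $t>5w/6>w-1$, which is (c).
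\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Suppose that $w_k\ls5.2$ for $k\gs K$. Each $f_k$ is bounded, so \eqref{decomp} and \eqref{coercive} show that $\mu(\alpha)>0$, and that $\mu(\alpha)=1$ if $K=0$. For fixed $M$ we have $P_{q_n+M}/P_{q_n}\to P_M$. This proves ``$\ls$'' in \eqref{liminf}. Both sides are finite, since $P_{Q_j}$ is bounded by \eqref{V}.

Let $N\to\infty$ along a sequence realizing the $\liminf$. By \eqref{coercive} the number of active levels is bounded, while the highest one tends to infinity. After passing to a subsequence, there is a fixed $k\gs K$ such that the lowest active level $\gs k$ tends to infinity. Then $t_k\to0$. We may also assume that $(t_0,\ldots,t_{k-1})$ converges. Its limit is a chain with end point $0$, so it has energy at least $\log\mu(\alpha)$. Therefore
\[P_N(\alpha)\gs(\mu(\alpha)-o(1))P_{N_k}(\alpha_k)\gs(\mu(\alpha)-o(1))P_q(\alpha_k),\]
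where $q\to\infty$ is given by Lemma \ref{reduce} for $\alpha_k$. Shifting the digits of $q$ by $k$ places gives a convergent denominator $q'$ of $\alpha$. Its chain is that of $q$, preceded by $k$ entries that tend to $0$. Hence $P_{q'}(\alpha)\sim P_q(\alpha_k)$, and ``$\gs$'' follows.
\end{proof}

\section{Proofs for quadratic irrationals of the form $\beta=[0;\overline b]$}

We prove Theorem \ref{allb}. Write $b=6d+r$ and $f=f_\beta$. Here $\alpha_k=\beta<0.1623$, $\ve_k=1$, $Q_k=q_k$ and $w=b+\beta$. With $p=w/6-\frac12$, the identity $b\beta=1-\beta^2$ gives
\[x=p+\frac13-\frac r{6(1+\beta)},\qquad6\beta d=1-r\beta-\beta^2.\]
The function $f$ is convex on $C=[-\frac12,\frac{w-1}2]$. Lemma \ref{basic}(iii) gives $f'(p)\gs0$ and $f'(p-0.1)\ls-0.54\beta+2\beta^2<0$. So the minimum of $f$ on $C$ is attained at some $x_0\in[p-0.1,p]$.

We claim that the only minimal chain with end point $z$ is
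\[t_k^*=x+(-\beta)^{n-k}\sigma,\qquad\sigma=\tau-x,\]
in each of the following situations:
\[\begin{array}{llll}
\text{(I)}&r\text{ arbitrary},&z=0,&\tau=d;\\
\text{(II)}&r\gs1,&z=-\beta,&\tau=d+\beta;\\
\text{(III)}&r=0,&z=\beta(d-1+\beta),&\tau=d-z;\\
\text{(IV)}&r=0,&z=-\beta,&\tau=d-1+\beta.
\end{array}\]
This chain has $t_n^*=\tau$ and $m_0=\cdots=m_{n-1}=d$.

Let $F=f-f(x)$. Every chain satisfies
\begin{equation}\label{split}
(1+\beta)\sum_{k=0}^nF(t_k)=\beta F(t_0)+\sum_{k<n}\big(F(t_k)+\beta F(t_{k+1})\big)+F(t_n).
\end{equation}
By Lemma \ref{window}, a minimal chain lies in $J_\beta\subset C$. Jensen's inequality therefore bounds its $k$-th bracket from below by $(1+\beta)F(m_k/(1+\beta))$. Put
\[A_\pm=(1+\beta)F\Big(\frac{d\pm1}{1+\beta}\Big),\qquad B_\pm=f(\tau\pm1)-f(\tau).\]
Suppose that these numbers are positive. By convexity, \eqref{split} then exceeds $\beta F(x_0)+F(\tau)$ by at least $\min A_\pm$ if $m_k\ne d$ for some $k<n$, and by at least $\min B_\pm$ if $t_n\ne\tau$. In situation (IV) we omit $B_-$, since $\tau-1$ lies below $J_\beta$.

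For the chain $t^*$, Taylor's formula shows that the corresponding excess $D$ satisfies
\begin{equation}\label{D}
D\ls\frac\beta2\Big(K_0(t_0^*-x_0)^2+\frac{K_1\sigma^2}{1-\beta}\Big).
\end{equation}
Here $K_0$ bounds $f''$ between $t_0^*$ and $x_0$, and $K_1$ bounds $f''$ between $x$ and the $t_k^*$. We obtain both from $f''(t)\ls1/(t+\frac12)$.

We have $B_+=L(\beta\tau+\beta)$ and $B_-=-L(\beta\tau)$. The number $A_+$ is the mean of $f'$ over $[x,x+\frac1{1+\beta}]$. As $f'$ is concave, this is at least the mean over the concentric interval of length $1$. Similarly, $-A_-$ is the mean of $f'$ over $[x-\frac1{1+\beta},x]$. As $f'$ increases on $C$, this is at most the mean over the unit interval with the same left end. Means over unit intervals are given by Lemma \ref{basic}(i), so
\begin{equation}\label{A}
A_+\gs\ell\Big(\frac{\beta(5-r+2\beta)}{1+\beta}\Big),\qquad A_-\gs-\ell\Big(-\frac{\beta(1+r-5\beta)}{1+\beta}\Big).
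\end{equation}
We now compare these numbers with $D$, using \eqref{ell}. For $n=0$ only $B_\pm>0$ is needed, so let $n\gs1$.

$\bullet$ Case 1: $r\gs1$, situations (I) and (II). Here $\beta<0.1401$ and $0<\sigma<0.265$. All relevant points are at least $p-\frac12$, and $|t_0^*-x_0|\ls\frac12$. Taking $K_0=K_1=6\beta/(1-3\beta)$ in \eqref{D} gives
\[D<\beta^2/(1-3\beta)<1.73\beta^2.\]
On the other hand, $A_-$ and $B_\pm$ are at least $0.9\beta(1-5\beta)>1.9\beta^2$. The same holds for $A_+$ if $r\ls4$. If $r=5$, then $\beta<0.091$, so $D<1.4\beta^2$, while $A_+>1.6\beta^2$. The claim follows.

$\bullet$ Case 2: $r=0$, situations (I) and (III). Here $0<\sigma\ls(1-\beta)/6$. All relevant points are at least $p-0.1$, and $|t_0^*-x_0|<0.44$. Taking $K_0=K_1=6.65\beta$ gives $D<0.74\beta^2$. Since $1-5\beta\gs\beta(1+\beta)$, all of $A_\pm,B_\pm$ are at least $0.9\beta^2$. The claim follows.

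$\bullet$ Case 3: situation (IV). Here $\sigma=-5(1-\beta)/6$ and $|t_0^*-x_0|<0.55$. Take $K_0=6.65\beta$ and $K_1=6\beta/(1-3\beta+5\beta^2)$. As $(1-\beta)/(1-3\beta+5\beta^2)<1.3$, we get $D<3.8\beta^2$. Since $B_+=\ell(5\beta^2)>4.1\beta^2$, a minimal chain has $t_n=\tau$. Its remaining entries form a minimal chain in situation (III), which proves the claim.\medskip

Situation (I) identifies $N_n^-$. Situations (II) and (IV), together with \eqref{reflect}, identify $N_n^+$. Both lie in $[q_n,q_{n+1})$ because $q_n\ls N_n^-\ls(q_n+q_{n+1})/6$. This proves (i). Moreover,
\[P_{N_n^-}(\beta)\sim\Phi_\beta(x)^{n+1}\,\Pi(\beta x),\qquad P_{N_n^+}(\beta)\sim\frac{(\beta\Phi_\beta(x))^{-n-1}}{\Pi(\beta x+\beta-\mathbf 1_{6\mid b})}.\]
Since $\beta^{-n-1}\sim\sqrt{b^2+4}\,q_n$, part (ii) follows.\qed

\section{Proofs for other irrationals}

\begin{proof}[Proof of Theorem \ref{general}]
Consider a minimal chain with end point $0$. Put $t_{n+1}=0$ and $\xi_k=\alpha_k(1+6t_k)$. By Lemma \ref{window}, $-1<\xi_k<2$. We have
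\[6t_k-w_k=6m_k-\lfloor w_k\rfloor-\theta_k,\]
where $\theta_k=\xi_{k+1}$ if $\ve_k=1$, and $\theta_k=1-\xi_{k+1}$ otherwise. The left-hand side lies in $(-7,1)$, and $\theta_k\in(-1,2)$. This gives the stated bounds on $m_k$.

In particular $N_n=m_n<c_n-1$, so $N<Q_{n+1}$ by Section \ref{chains}. Hence the minimal chains correspond exactly to the minimizers in $[0,Q_{n+1})$.

Now suppose that $\xi_{k+1}\in[0,1]$, as is the case for $k=n$, and that $\lfloor w_k\rfloor=6d+r$ with $1\ls r\ls4$. Then $\theta_k\in[0,1]$, so $r-7<6(m_k-d)<r+2$, which forces $m_k=d$. Furthermore, $\xi_k=1+\alpha_k(1-r-\theta_k)\in[0,1]$. Downward induction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponent}]
Beyond the pre-period, a minimal chain satisfies $t_k=x_k+O(2^{k-n})$. Its energy is therefore $\sum f_k(x_k)+O(1)$. Also $\log Q_{n+1}=-\sum_{k\ls n}\log\alpha_k+O(1)$, since $\|Q_n\alpha\|=\alpha_0\cdots\alpha_n$ and $\alpha$ is badly approximable.
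\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Let $(c_k,\ve_k)$ be periodic, with period consisting of $R$ copies of $(3,1)$ followed by $(5,1),(6,-1)$. Let $k$ be a level with $c_k=5$. As $R\to\infty$, we have $w_{k+1}\to6-\beta(3)<5.7$. To five decimals, the limits of $\alpha_{k+1},\alpha_k,\alpha_{k-1},\alpha_{k-2}$ are
\[0.17552,\quad0.19322,\quad0.31316,\quad0.30183.\]
The three non-zero choices of $m_k,m_{k+1}\in\{0,1\}$, with all other digits zero, give the following limiting values.
\[\begin{array}{c|rrrr|cccc|c}
N&t_{k+1}&t_k&t_{k-1}&t_{k-2}&f_{k+1}&f_k&f_{k-1}&f_{k-2}&\text{sum}\\\hline
Q_k&0&1&-0.1932&0.0605&0&0.132&0.017&0.005&0.154\\
Q_{k+1}&1&-0.1755&0.0339&-0.0106&0.047&0.096&0.003&0.000&0.146\\
Q_k+Q_{k+1}&1&0.8245&-0.1593&0.0499&0.047&0.055&0.009&0.004&0.115
\end{array}\]
The values of $f$ are accurate to $0.002$. To check them, use $f(t)=f(t-1)+L(\alpha t)$ and
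\[\Big|f(t)-\Lambda(t)-t\log(2\pi\alpha)+\zeta(2)\alpha^2\Big(\frac{t^3}3+\frac{t^2}2+\frac t6\Big)\Big|<0.001\qquad(|t|\ls\tfrac15,\ \alpha\ls\tfrac13).\]
This estimate comes from the series \eqref{series} below and the standard bound $|\psi(y+\frac12)-\log y-\frac1{24y^2}|\ls\frac7{960y^4}$. The lower levels contribute less than $0.003$ in absolute value, because there $\sum|t_i|<0.03$ and $|f_i'|<0.1$.

For large $R$ it follows that
\[0.1<\log P_{Q_k+Q_{k+1}}<0.13,\qquad\log P_{Q_k},\ \log P_{Q_{k+1}}>0.134.\]
Every other convergent denominator has larger energy. Indeed, its top level contributes at least $L(0.3)>0.48$; for $Q_{k+2}-Q_{k+1}$ use $f\gs\frac12\log w$. Its lower levels satisfy $\sum|t_i|<0.48$ and $f_i(t_i)\gs-\gamma|t_i|$, by Lemma \ref{basic}(iv), (v) and $L(\alpha_i)>0$. So its energy exceeds $0.2$. Hence $\liminf P_N<\liminf P_{q_n}$.

By Theorem \ref{general}, a minimizer has digit $0$ wherever $c_i=3$, and digits in $\{0,1\}$ elsewhere. The influence of one period on the $t_i$ of lower periods is $O(3^{-R})$ and decays geometrically. So for large $R$, each period with a non-zero digit adds more than $0.1$ to the energy. The minimizer is therefore $N=0$, which means $\mu(\alpha)=1$.
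\end{proof}

\section{Proofs of Lemma \ref{basic} and Lemma \ref{window}}\label{technical}

\subsection*{Proof of Lemma \ref{basic}}
The factors in \eqref{Phi} are $1+O(m^{-2})$, locally uniformly in $t$, and $\Phi(0)=1$. The first identity in (i) is Euler's product for the sine. By telescoping and Stirling's formula,
\[\frac{\Phi(t+w)}{\Phi(t)}=\lim_{M\to\infty}\frac{(2\pi\alpha)^w\,\Gamma(Mw+w+1+t)\,\Gamma(Mw-t)}{\Gamma(1+t)\Gamma(-t)\,(M!\,w^M)^{2w}}=\frac{2\pi}{\Gamma(1+t)\Gamma(-t)}=-2\sin\pi t.\]
Directly from \eqref{Phi}, we have $\Phi(t)\Phi(-1-t)=-w/(2\sin\pi t)$. This gives the third identity and the values in (ii).

Differentiation yields
\begin{equation}\label{series}
f'(t)=\log(2\pi\alpha)+\psi(1+t)+\sum_{m\gs1}\big(\psi(mw+1+t)+\psi(mw-t)-2\log mw\big).
\end{equation}
Hence $f''(t)=\sum_{m\gs0}(\psi'(mw+1+t)-\psi'(mw+w-t))$. This decreases in $t$ and vanishes at $u=\frac12$, which proves (ii).

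For (iii), insert $0<\psi(y+\frac12)-\log y<1/(24y^2)$ into \eqref{series}. Then use Euler's product and $\sum_{m\in\mathbb Z}(m+u)^{-2}=\pi^2/\sin^2\pi u$.

For (iv), we have $\rho(t)=\sum_{m\gs1}(\psi'(mw-t)-\psi'(mw+1+t))$, and both $\psi'$ and $\psi'''$ decrease.

The first part of (v) is the tangent bound for the concave function $f'$. For the second, use $2\psi(y)+1/y-2\log y\ls-1/(6y^2)+1/(60y^4)$ with $y=mw$ in \eqref{series}.\qed

\subsection*{Proof of Lemma \ref{window}}
Let $W_k(z)$ be the least energy of a chain $(t_0,\ldots,t_{k-1})$ with end point $z$, and let $W_0=0$. These functions are $1$-periodic and, by compactness, lower semicontinuous. They satisfy
\[W_{k+1}(z)=\min\{h(t):t\in T_k,\ t\equiv-\ve_kz\bmod1\},\qquad h(t)=f_k(t)+W_k(\alpha_kt).\]
Put $\omega(s)=0.9s-0.55s^2$ for $0\ls s\ls\frac12$, and $\omega(s)=\frac5{16}$ for $s\gs\frac12$. This function is concave and non-decreasing. Define
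\[I(\alpha)=\begin{cases}\{z\in[-Z\alpha,Z]:6z>1-7\alpha\}&\text{if }\alpha<0.27,\\ [-Z\alpha,Z\alpha]&\text{if }\alpha\gs0.27.\end{cases}\]
We prove by induction that
\begin{gather}
W_k(z)\gs W_k(z_0)-\omega(\|z-z_0\|)\qquad(z_0\in I(\alpha_k),\ z\in\mathbb R),\label{H1}\\
W_k(z)-1.6z^2\ \text{ is concave on }[-Z,Z].\label{H2}
\end{gather}
Both hold for $k=0$. Assume them for $k$, drop the index $k$ from $\alpha,w,c,\ve,f,T$, and write $\alpha'=\alpha_{k+1}$.

Fix a residue class modulo $1$ with $\|t\|\ls Z$. It meets $J_\alpha$ in one or two points $t^-\ls t^+$. If $t^+\gs\frac12$, then $6(1-Z)<w+1$, so $\alpha<0.27$. It follows that
\begin{equation}\label{inv}
\alpha t^\pm\in I(\alpha),\qquad|\alpha t^\pm|<Z,\qquad\alpha(t^\pm+\tfrac12)\ls0.356.
\end{equation}
For $a\in\{t^-,t^+\}$ and $a+s\in T$, the hypothesis \eqref{H1} gives
\[h(a+s)-h(a)\gs g(s):=f(a+s)-f(a)-\omega(\alpha|s|).\]

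\subsection*{Step 1: points far from $t^\pm$}
Let $a=t^+$. Then $a+1\in T$ and $(1+\alpha)/6\ls\alpha(a+1)<\frac34$. So $g(1)\gs\ell(\alpha)-\omega(\alpha)>0$ by \eqref{ell}. For $s\gs1$, as long as $u=\alpha(a+s+\frac12)\ls\frac34$, we have
\[f'(a+s)\gs\ell(\alpha)>\omega(\alpha)\gs\alpha\omega'(\alpha s),\]
so $g$ increases. For $u\gs\frac34$, Lemma \ref{basic}(ii), (iii) give
\[f(a+s)-\tfrac12\log w\gs\min\Big\{w\int_{1/2}^{3/4}L,\ \tfrac12\log2\Big\}>0.25.\]
Convexity and \eqref{inv} give $f(a)\ls\frac12\log w-0.144\log2$. So here $f(a+s)-f(a)>\frac5{16}$. Thus $g(s)>0$ for all $s\gs1$.

Next let $a=t^-\gs\frac12$. Then $0<\alpha a\ls(1-\alpha)/6$, so $g(-1)\gs-\ell(-\alpha)-\omega(\alpha)>0$. As $g$ is convex for $s\ls0$ and $g(0)=0$, we get $g(s)>0$ for $s\ls-1$.

In particular, the minimum of $h$ on the residue class can be attained only at $t^-$ or $t^+$. Once the induction is complete, this fact and \eqref{inv}, applied for $k=n,n-1,\ldots,0$, prove the lemma.

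\subsection*{Step 2: proof of \eqref{H2} for $k+1$}
By Step 1, at each $z\in(-Z,Z)$ the function $W_{k+1}$ is touched from above by a branch $h(m-\ve z)$ with $m-\ve z>-Z$ and $|\alpha(m-\ve z)|<Z$. We have $f''\ls\psi'(1-Z)<2.4$ there, and $1.2+1.6\alpha^2\ls1.6$. So this branch minus $1.6z^2$ is locally concave. A lower semicontinuous function on an interval is concave if, at every interior point, it is locally touched from above by a concave function. This proves \eqref{H2}.

\subsection*{Step 3: proof of \eqref{H1} for $k+1$}
Let $z_0\in I(\alpha')$, and take the residue class of $-\ve z_0$. We must show that
\begin{equation}\label{goal}
h(t)\gs\min\{h(t^-),h(t^+)\}-\omega(\|t-t^-\|)\qquad(t\in T).
\end{equation}
Step 1 covers $t\gs t^++1$ and $t\ls t^--1$.

For $a\gs-Z$ and $0<s<1$, Lemma \ref{basic}(iv) gives
\[f[a,a+s,a+1]\ls\Lambda[-Z,-Z,1-Z]=\log(1-Z)-\psi(1-Z)<0.76.\]
Consider $[t^+,t^++1]$, and also $[t^--1,t^-]$ if $t^-\gs\frac12$. On each of these, $g$ is non-negative at both ends. At relative position $s$ it is therefore at least $-(0.76+0.55\alpha^2)s(1-s)$. If $t^-\ne t^+$, then $\alpha<0.27$. By \eqref{H2}, $h$ then falls below its chord on $[t^-,t^+]$ by at most $(0.76+1.6\alpha^2)s(1-s)$. Both coefficients are below $0.9$, and $0.9s(1-s)\ls\omega(\|s\|)$. So \eqref{goal} holds on these intervals.

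It remains to treat $a=t^-=-\ve z_0$ and $t=a-s$ with $0<s\ls a+\frac12$. Here $\omega(\|s\|)=0.9s-0.55s^2-0.35(2s-1)_+$. By Lemma \ref{basic}(v), the inequality $g(-s)\gs-\omega(\|s\|)$ follows from
\begin{equation}\label{final}
\Psi(\alpha)+\zeta(2)(1-\alpha^2)a+\big[0.35(2-1/s)_+-0.272(1-\alpha^2)s\big]\ls0.9,
\end{equation}
where $\Psi(\alpha)=\log(2\pi\alpha)-\gamma-0.26\alpha^2+0.9\alpha$ is increasing. The bracket increases on $\frac12\ls s\ls0.712$, and it is negative for $s\ls0.606$. So it may be dropped whenever $a\ls Z/2$.

$\bullet$ Case 1: $c\gs3$ and $\alpha'\gs0.27$. Then $\alpha\ls0.4$ and $a\ls0.106$. The left-hand side of \eqref{final} is below $0.663+0.175$.

$\bullet$ Case 2: $c\gs3$ and $\alpha'<0.27$. The left-hand side is at most its value at $\alpha=1/2.73$, $a=0.212$, $s=0.712$. This is below $0.552+0.302+0.041=0.895$.

$\bullet$ Case 3: $c=2$. Then $\ve=1$, $\alpha=1/(2+\alpha')$ and $a\ls\min\{Z\alpha',(7\alpha'-1)/6\}$. We have $\Psi<0.846$ at $\alpha'=0.17$, and throughout
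\[-0.66\ls d\Psi/d\alpha'\ls-0.5,\qquad1.23\ls\zeta(2)(1-\alpha^2)\ls1.39.\]
For $\alpha'\gs0.17$ the left-hand side is at most $0.846-0.5(\alpha'-0.17)+0.3\alpha'\ls0.897$. For $\alpha'=0.17-\delta$ with $\delta\gs0$, it is at most $0.846+0.66\delta+0.045-1.4\delta\ls0.891$.

This proves \eqref{final} and completes the induction.\qed

\begin{thebibliography}{99}
\bibitem{AB1} C. Aistleitner, B. Borda, \emph{Quantum invariants of hyperbolic knots and extreme values of trigonometric products}, arXiv:2006.08578.
\bibitem{AB2} C. Aistleitner, B. Borda, \emph{Maximizing Sudler products via Ostrowski expansions and cotangent sums}, Algebra Number Theory 17 (2023), 667--717.
\bibitem{ATZ} C. Aistleitner, N. Technau, A. Zafeiropoulos, \emph{On the order of magnitude of Sudler products}, arXiv:2002.06602.
\bibitem{BD} S. Bettin, S. Drappeau, \emph{Modularity and value distribution of quantum invariants of hyperbolic knots}, Math. Ann. 382 (2022).
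\bibitem{GH} D. Gayfulin, M. Hauke, \emph{Hausdorff dimension estimates for Sudler products with positive lower bound}, arXiv:2312.06548.
\bibitem{GKN} S. Grepstad, L. Kaltenb\"ock, M. Neum\"uller, \emph{A positive lower bound for $\liminf_{N\to\infty}\prod_{r=1}^N|2\sin\pi r\varphi|$}, Proc. Amer. Math. Soc. 147 (2019), 4863--4876.
\bibitem{GN} S. Grepstad, M. Neum\"uller, \emph{Asymptotic behaviour of the Sudler product of sines for quadratic irrationals}, arXiv:1801.09416.
\bibitem{H} M. Hauke, \emph{On extreme values for the Sudler product of quadratic irrationals}, arXiv:2111.12974.
\bibitem{J} O. Jenkinson, \emph{Ergodic optimization in dynamical systems}, Ergodic Theory Dynam. Systems 39 (2019).
\bibitem{K} G. S. Kopp, \emph{The Shintani--Faddeev modular cocycle: Stark units from $q$-Pochhammer ratios}, arXiv:2411.06763.
\bibitem{Kr} C. Kraaikamp, \emph{A new class of continued fraction expansions}, Acta Arith. 57 (1991).
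\bibitem{L} D. S. Lubinsky, \emph{The size of $(q;q)_n$ for $q$ on the unit circle}, J. Number Theory 76 (1999).
\bibitem{S} T. Shintani, \emph{On a Kronecker limit formula for real quadratic fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977).
\end{thebibliography}

\end{document}
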